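\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain} \newtheorem{Theo}{Theorem}[section]
\theoremstyle{plain} \newtheorem{Lem}[Theo]{Lemma}
\theoremstyle{plain} \newtheorem{Cor}[Theo]{Corollary}
\theoremstyle{plain} \newtheorem{Prop}[Theo]{Proposition}
\theoremstyle{remark} \newtheorem{Rem}[Theo]{Remark}

\begin{document}

\title[Coalescing random walks with evaporation]{Sharp phase transition and multiscaling for coalescing random walks with deposition and evaporation}
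\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the tail of the stationary mass distribution, on both sides of the critical point, for masses on $\bZ$ that diffuse, coalesce, are deposited and evaporate. Below the critical deposition rate the tail is exponential, as predicted by Majumdar, Krishnamurthy and Barma. Above it, the probability that $n$ given sites all carry mass at least $m$ is asymptotic to a constant times $m^{-n(n+1)/6}$. This confirms the multiscaling exponents predicted by Connaughton, Rajesh and Zaboronski, and is new for $n\ge3$ even without evaporation. The starting point is the balls--in--boxes duality for coalescing random walks.
\end{abstract}

\maketitle

\section{Introduction}

Place a pile of unit masses, possibly empty, on each site of $\bZ$, and let the piles evolve by three rules. At rate $1$ a pile {\em hops}, as a whole, to a randomly chosen neighbouring site and merges with the pile there. At rate $q>0$ a unit is {\em deposited} on each site. At rate $p\ge0$ a unit {\em evaporates} from each non-empty pile. The system has a unique stationary law, and we write $(M(x))_{x\in\bZ}$ for a configuration with that law. The number
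\[
J:=q-p\,\bP\{M(0)>0\}
\]
is the net rate at which mass enters the system. It is called the {\em flux}, because in the stationary state this mass has to be carried off to larger and larger piles. There is a critical value $q_c=q_c(p)$ such that $J=0$ for $q\le q_c$ and $J>0$ for $q>q_c$.

The case $p=0$ is the Takayasu model of aggregation with injection, a close relative of Scheidegger's model of a river network \cite{Sc67}. There the mass at a site is governed by the area between two random walks, and $\bP\{M(0)\ge m\}$ is of order $m^{-1/3}$ \cite{TNT88,Hu91}; see also \cite{RSS16}. Connaughton, Rajesh and Zaboronski \cite{CRZ05,CRZ06} studied this model as an analogue of a turbulent cascade. A scaling argument in the manner of Kolmogorov suggests that the joint density of $n$ nearby masses is homogeneous of degree $-4n/3$. Their renormalization group calculation, to first order in $2-d$ and evaluated at $d=1$, gives instead the degree $-\gamma_n$, where
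\begin{equation}\label{gamma}
\gamma_n=\frac{4n}{3}+\frac{n(n-1)}{6}.
\end{equation}
They observed that \eqref{gamma} is exact for $n=1,2$ and agrees with simulations for somewhat larger $n$. Whether it is exact for all $n$ was left open.

Evaporation was introduced by Majumdar, Krishnamurthy and Barma \cite{MKB98,MKB00}. From mean-field theory and simulations they predicted an exponential tail below a critical deposition rate, the Takayasu exponent above it, and a different power law at the critical point. It was argued in \cite{CRZ10} that the multiscaling \eqref{gamma} also holds throughout the upper phase. The closest rigorous work is that of Connaughton, Rajesh, Tribe and Zaboronski \cite{CRTZ13}. They proved, in every dimension, that there is a non-trivial transition between finite and infinite expected mass, and they bounded the critical curve from both sides. As far as we know, the predicted tails have not been established up to the critical point from either side, and an intermediate phase has not been excluded.

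We prove these off-critical predictions on $\bZ$. For every $q<q_c$ the tail of $M(0)$ is exponentially small, and at $q=q_c$ it is $o(m^{-1/2})$. For every $q>q_c$, every $n$, all sites $x_1<\ldots<x_n$ and all $a_1,\ldots,a_n>0$,
\begin{equation}\label{intro}
\bP\{M(x_i)\ge a_im,\ 1\le i\le n\}\sim g_n(\av)\prod_{i<j}(x_j-x_i)\,\Bigl(\frac Jm\Bigr)^{n(n+1)/6}
\end{equation}
as $m\to\infty$, where the positive function $g_n$ depends on neither $p$ nor $q$. Since $n(n+1)/6=\gamma_n-n$, this is the prediction \eqref{gamma} integrated over the $n$ masses. It also follows that the threshold for finite expected mass is $q_c$. We do not prove a local version of \eqref{intro}, and we do not find the exponent at $q_c$.

The basic tool is the balls--in--boxes duality of Evans and Zhou \cite{EZ04}, which goes back in part to Arratia \cite{Ar79}. It identifies the space--time points that feed a given pile with the region between two dual coalescing walks. In \cite{EZ04} this is used to describe the positions of coalescing particles with Poisson immigration. We use it to describe their masses. With evaporation the input into the region is no longer a Poisson process, but a large region still delivers $J$ units per unit of area. Thus \eqref{intro} becomes a question about the areas between $n+1$ walks that stay apart for a long time.

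Several other ingredients have earlier sources. Duality and the Karlin--McGregor formula were combined in \cite{MRTZ06} to find the decay in time of the $n$-point density of coalescing particles, and exact formulae for such systems are given in \cite{TZ11,Sn26a,Sn26b}. The Vandermonde determinant is the usual harmonic function for non-colliding walks \cite{KOR02}. The recursion for the mass is that of parking on a rooted tree, and our tagged path plays the role of the spine in \cite{GP19,CH22}. Sharpness for parking on Galton--Watson trees is due to Contat \cite{Co22}; in that setting the branches are independent, which they are not here. Disjoint occurrence was applied to coalescing walks in \cite{BK02}.

Section \ref{rw} constructs the system and its dual. Section \ref{exp} treats the case $q\le q_c$. In Section \ref{area} we find the joint tail of the areas that feed $n$ sites, and in Section \ref{grow} we deduce \eqref{intro} and compute $g_1$.

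\section{Coalescing random walk with deposition and evaporation}
\label{rw}

Attach to each site four independent Poisson processes on the time axis $\bR$, whose points we call {\em marks}. They are the left hops and the right hops, each of rate $\frac12$, the deposits, of rate $q$, and the evaporation marks, of rate $p$. An evaporation mark is {\em effective} if it finds a non-empty pile. Different values of $q$ are coupled by thinning the deposits.

Write $\gamma^{y,s}_t$, $t\ge s$, for the {\em path} that is at $y$ at time $s$ and follows the hops thereafter. The paths are coalescing simple random walks of rate $1$, and they do not cross. For $u\in\bZ':=\bZ+\frac12$, let $Y^u(r)$, $r\ge0$, be the position of a particle that starts at $u$ and reads the hops in $]-r,0]$ backwards in time. Whenever a hop passes across its current position, it takes one step in the direction opposite to that of the hop. The following is the pathwise form of the duality in \cite[Theorem 2.1]{EZ04}.

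\begin{Prop}\label{dual}
The $Y^u$ are coalescing simple random walks of rate $1$ on $\bZ'$, and for $u<u'$ and $y\in\bZ$,
\[
u<\gamma^{y,-r}_0<u'\quad\text{if and only if}\quad Y^u(r)<y<Y^{u'}(r).
\]
\end{Prop}

\begin{proof}
Dual particles at different positions respond to disjoint sets of marks, which gives the first claim. Under a hop from $x$ to $x+1$, the pre-image of the set of sites to the right of $u$ is the same set, unless $u=x+\frac12$. In that case it is the set of sites to the right of $u-1$. Left hops are symmetric, and the second claim follows by composition.
\end{proof}

Define the {\em box} $B_x(r):=\bZ\,\cap\,]Y^{x-1/2}(r),Y^{x+1/2}(r)[$, the {\em basin}
\[
R_x:=\{(y,-r):r\ge0,\ y\in B_x(r)\},
\]
and its {\em area} $A_x:=\int_0^\infty\#B_x(r)\,dr$. By Proposition \ref{dual}, $R_x$ consists of the points whose paths pass through $(x,0)$. The basin of any other space--time point is defined in the same way. The width $\#B_x(r)$ is a simple random walk of rate $2$, started at $1$ and absorbed at $0$. Hence basins are almost surely bounded, and
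\begin{equation}\label{depth}
\bP\{B_x(r)\ne\emptyset\}\le Cr^{-1/2}.
\end{equation}
Here and below $c$ and $C$ are positive constants whose values may change.

Let $N^s_t(x)$ be the mass at $(x,t)$ when the system is started empty at time $s$, and put $N_t:=N^0_t$. The rules preserve order, so $N^s_t(x)$ increases as $s$ decreases. Once $s$ is earlier than the whole basin of $(x,t)$, the mass at $(x,t)$ depends neither on $s$ nor on the initial state. Call this value $M_t(x)$. Then $(M_t)_{t\in\bR}$ is a stationary version of the system, and its law at a fixed time is the only stationary law. Put $M(x):=M_0(x)$. Hops conserve mass, so
\begin{equation}\label{balance}
M(x)=\#\{\text{deposits in }R_x\}-\#\{\text{effective evaporations in }R_x\}.
\end{equation}

There is a second description which does not refer to effective marks. A {\em subtree} with root $(x,t)$ is a union of finitely many (possibly no) segments of paths, each ending at $(x,t)$. Its {\em gain} is the number of deposits on it minus the number of all evaporation marks on it.

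\begin{Prop}\label{var}
The mass $N^s_t(x)$ is the largest gain of a subtree with root $(x,t)$ that lies after time $s$. The mass $M_t(x)$ is the largest gain of any subtree with root $(x,t)$.
\end{Prop}

\begin{proof}
The largest gain is $0$ at time $s$ and at a site that a hop has just vacated. It is additive when two paths merge, and it increases by $1$ at a deposit. At an evaporation mark it changes from $m$ to $(m-1)^+$, since every non-empty subtree contains the mark and the empty subtree has gain $0$. These are the rules for the mass, so we may use induction over the finitely many marks in the basin.
\end{proof}

\begin{Prop}\label{flux}
For fixed $p$, the flux $J=J(q)$ equals $\lim_{t\to\infty}\bE[N_t(0)]/t$. It is non-negative, non-decreasing and continuous in $q$. Hence there is $q_c\in[0,p]$ such that $J=0$ if and only if $q\le q_c$.
\end{Prop}

\begin{proof}
By translation invariance, the expected number of deposits during $]0,t]$ whose paths lead to $(0,t)$ equals the expected number made at site $0$ during $]0,t]$. The same holds for effective evaporations. Thus
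\[
\bE[N_t(0)]=qt-p\int_0^t\bP\{N_s(0)>0\}\,ds.
\]
This gives the limit, and with it the sign and the monotonicity of $J$. The basin $R_0$ is bounded and does not depend on $q$, so $\bP\{M(0)>0\}$ is continuous in $q$. Finally, $J(0)=0$ and $J\ge q-p$.
\end{proof}

\begin{Rem}
If $p=0$, then $q_c=0$ and $J=q$. If $p>0$, then $\bE[M(0)]<\infty$ for small $q$ by \cite{CRTZ13}, and so $q_c>0$. No bound on $q_c$ is needed below.
\end{Rem}

\section{The exponential phase}
\label{exp}

Throughout this section we suppose that $q_c>0$, so that $p>0$.

\begin{Theo}\label{sub}
\begin{enumerate}[(i)]
\item If $q<q_c$, there are $c,C>0$ such that $\bP\{M(0)\ge m\}\le Ce^{-cm}$ for all $m$.
\item If $q=q_c$, then $\bP\{M(0)\ge m\}=o(m^{-1/2})$ as $m\to\infty$.
\end{enumerate}
\end{Theo}

We first show that at $q_c$ a window of width $\sqrt T$ and duration $T$ is unlikely to build up a mass of order $T$. Lowering $q$ then makes long subtrees lose mass, and a counting argument finishes the proof. Write $\gamma:=\gamma^{0,0}$ for the path from the origin.

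\begin{Prop}\label{tag}
If $q=q_c$, then $N_t(\gamma_t)/t\to0$ almost surely.
\end{Prop}

\begin{proof}
For the moment let $q$ be arbitrary. For $0\le s\le t$, let $S_{s,t}$ be the number of deposits on $\gamma$ during $]s,t]$, minus the number of all evaporation marks on $\gamma$ during $]s,t]$, plus the mass of the system $N^s$ that joins $\gamma$ during $]s,t]$. Mass joins $\gamma$ when a pile hops onto $\gamma$ or $\gamma$ hops onto a pile. Put $S_t:=S_{0,t}$. Then
\begin{equation}\label{queue}
N_t(\gamma_t)=S_t-\min_{0\le r\le t}S_r,
\end{equation}
and an evaporation mark on $\gamma$ is ineffective exactly when $S$ reaches a new strict minimum there.

Since $N^0\ge N^s$, we have $S_{0,t}\ge S_{0,s}+S_{s,t}$. The marks in successive unit time intervals, viewed from the position of $\gamma$ at the start of each interval, are i.i.d. Also $\bE[S_1^-]\le p$. By Kingman's theorem \cite{Ki73},
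\begin{equation}\label{king}
\frac{S_t}{t}\longrightarrow v(q):=\sup_{k\ge1}\frac{\bE[S_k]}{k}\in[-p,\infty]\quad\text{almost surely}
\end{equation}
along the integers. The same holds for real $t$, because $S$ decreases only at the evaporation marks on $\gamma$, which form a Poisson process.

We claim that $v(q)>0$ implies $J(q')>0$ for all $q'>q$. Call $(y,s)$ {\em safe} if every evaporation mark on the path from $(y,s)$ is effective for $N^s$, the deposition rate being $q$. If $v(q)>0$, there is an integer $k$ such that $\inf_tS_{1,t}\ge-k$ with positive probability. Independently of this event, with positive probability $\gamma$ meets at least $k$ deposits and no evaporation mark during $]0,1]$. When both happen, $S_t\ge0$ for all $t$. So a point is safe with some probability $\eta>0$.

Now compare $N$ with the system $N'$ that has deposition rate $q'$. The difference $N'-N$ is transported along paths and increases at the extra deposits. It decreases only at evaporation marks that are ineffective for $N$. As $N\ge N^s$ for $s\ge0$, no such mark lies on the path from a safe point. Hence $N'_t(0)$ is at least the number of extra deposits made at safe points during $]0,t]$ whose paths lead to $(0,t)$. By translation invariance, $\bE[N'_t(0)]\ge(q'-q)\eta t$, and the claim follows from Proposition \ref{flux}.

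Therefore $\bE[S_k]\le0$ for all $k$ when $q<q_c$. Letting $q\uparrow q_c$, monotone convergence gives $v(q_c)\le0$. At $q_c$, both terms on the right of \eqref{queue} are thus $v(q_c)t+o(t)$.
\end{proof}

\begin{Cor}\label{window}
If $q=q_c$, then for all $K,\eps>0$,
\[
\lim_{T\to\infty}\bP\bigl\{N_s(y)\ge\eps T\text{ for some }|y|\le K\sqrt T,\ 0\le s\le T\bigr\}=0.
\]
\end{Cor}

\begin{proof}
Let $\sigma$ be the first time at which some site $y$ with $|y|\le K\sqrt T$ has $N_\sigma(y)\ge\eps T$. Put $h:=\eps/(4p)$, fix $K'>0$, and let $F$ be the event that $\sigma\le T$ and $|\gamma_\sigma|\le K'\sqrt T$. Condition on the marks up to time $\sigma$. On $F$, the path from $(y,\sigma)$ meets $\gamma$ by time $\sigma+hT$ with probability at least $c(K,K',h)>0$ for all large $T$, by the central limit theorem. The number of evaporation marks on that path during this time is Poisson with mean $\eps T/4$. So, for large $T$,
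\[
\bP\Bigl\{\sup_{t\le(1+h)T}N_t(\gamma_t)\ge\eps T/2\Bigr\}\ge\tfrac12c(K,K',h)\,\bP(F).
\]
Proposition \ref{tag} gives $\bP(F)\to0$. Kolmogorov's inequality for $\gamma$ then gives $\limsup_T\bP\{\sigma\le T\}\le(K')^{-2}$, and $K'$ is arbitrary.
\end{proof}

We shall use Reimer's inequality \cite{Re00} in the following form. Let $E_1,\ldots,E_k$ be events determined by finitely many independent random variables, each taking finitely many values. Say that the events {\em occur disjointly} if there are pairwise disjoint sets of these variables whose values force $E_1,\ldots,E_k$, respectively. This has probability at most $\prod_i\bP(E_i)$. (The case $k=2$ is Reimer's theorem, and the general case follows by induction.)

To apply it, let $\eta$ be the reciprocal of an integer, and divide time into {\em slots} $](j-1)\eta,j\eta]$. The {\em cell} $(y,j)$ has position $y$ and time $j\eta$. Its {\em state} is the type of the first mark at $y$ in that slot, or blank if there is none. The states are independent. The {\em parent} of $(y,j)$ is $(y-1,j+1)$ if its state is a left hop, $(y+1,j+1)$ if its state is a right hop, and $(y,j+1)$ otherwise. Each cell has at most three children.

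A {\em cell tree} is a finite set of cells that contains the parent of each of its members except one, its root. Its gain is the number of its cells in the deposit state minus the number in the evaporation state. The states of the cells in a cell tree force it to be a cell tree and determine its gain. In a fixed bounded region, with probability tending to $1$ as $\eta\to0$, no slot contains two marks. On that event, cell trees in the region correspond to subtrees with the same gain, with times altered by at most $\eta$.

\begin{proof}[Proof of Theorem \ref{sub}]
(i) Put $b:=(q_c-q)/8$. Let $K$ be a large multiple of $8$, let $T$ be a large perfect square, and put $L:=K\sqrt T$. Partition space--time into the {\em blocks} $[iL,(i+1)L[\,\times\,[jT,(j+1)T[$. Call a cell tree {\em complete} if at least one of the following holds:
\begin{itemize}
\item its gain is at least $bT$;
\item it contains a cell whose time is at least $T$ before that of the root;
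\item it contains a cell whose position is at least $L$ from that of the root.
\end{itemize}
A {\em defect} is a complete cell tree with gain greater than $-bT$, all of whose cells are within time $T+\eta$ and distance $L+1$ of the root. Let $\theta$ be the probability that a given block contains the root of a defect. We first show that $\theta$ can be made arbitrarily small.

Consider the block $[0,L[\,\times[0,T[$ and the region $D:=[-2L,3L]\times[-2T,2T]$. Then $\limsup_{\eta\to0}\theta\le\bP(F_1)+\bP(F_2)+\bP(F_3)$, where
\begin{itemize}
\item $F_1$ is the event that a path segment in $D$ has displacement at least $L$;
\item $F_2$ is the event that a subtree in $D$ has gain at least $bT$;
\item $F_3$ is the event that a subtree in $D$ has gain greater than $-bT$ and contains a path segment of duration $T/2$.
\end{itemize}
Start paths at time $-2T$ from the multiples of $L/4$ in $[-3L,4L]$. With probability at least $1-C/K^2$, each stays within $L/8$ of its starting point until time $2T$. Every path segment in $D$ is then trapped between two consecutive ones, so its displacement is at most $L/2$. Thus $\bP(F_1)\le C/K^2$.

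Next, add independent deposits to raise the rate from $q$ to $q_c$. On $F_3$, choose a subtree with the stated properties before looking at the extra deposits. The number of extra deposits on it is Poisson with mean at least $4bT$, so it exceeds $2bT$ with probability tending to $1$ as $T\to\infty$. Hence on $F_2\cup F_3$, with conditional probability tending to $1$, some subtree in $D$ has gain at least $bT$ at rate $q_c$. By Proposition \ref{var}, the critical system $N^{-2T}$ then has mass at least $bT$ somewhere in $D$. Corollary \ref{window} shows that $\bP(F_2\cup F_3)\to0$. So, given $\theta_0>0$, we can choose $K$ and then $T$ such that $\theta\le\theta_0$ for all small $\eta$.

Now take a cell tree with root $(0,0)$ and gain at least $m>bT$, and cut it into {\em pieces} as follows. Visit its cells in order of increasing time. At each cell $z$, form the cell tree consisting of $z$ and those of its descendants in the given tree that have not yet been removed. If this is complete, remove it and call it a piece. Whatever remains at the end is one further, incomplete, piece.

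A complete piece consists of its root and at most three incomplete cell trees rooted at its children. So its gain is at most $3bT+1\le4bT$, and its cells are within time $T+\eta$ and distance $L+1$ of its root. Thus every complete piece either is a defect or has gain at most $-bT$. Suppose there are $k$ pieces of the first kind and $l$ of the second. Adding up the gains gives
\[
m\le bT(1+4k-l).
\]
Hence $k\ge k_0:=(m/(bT)-1)/4$, and there are at most $k+l+1\le5k+2$ pieces in all.

Call two blocks adjacent if their indices differ by at most $2$ in each coordinate. The root of each piece other than the topmost one is a child of a cell of another piece, and the roots of these two pieces lie in equal or adjacent blocks. So the blocks that contain roots of pieces form a connected set of at most $5k+2$ blocks, which includes the block of $(0,0)$. There are at most $24^{2j}$ such sets with $j$ blocks, and at most $2^{j+k}$ ways to prescribe how many of the $k$ defects are rooted in each block. For $k\ge1$ this makes at most $C_0^k$ possibilities, where $C_0$ is an absolute constant. The defects are disjoint, so by Reimer's inequality each possibility has probability at most $\theta^k$.

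Take $\theta_0:=1/(2C_0)$. For all small $\eta$, the probability that some cell tree with root $(0,0)$ has gain at least $m$ is then at most $\sum_{k\ge k_0}2^{-k}\le2^{1-k_0}$. Letting $\eta\to0$ and using Proposition \ref{var}, we get $\bP\{M(0)\ge m\}\le2^{1-k_0}$. This proves (i), since $b$ and $T$ do not depend on $m$.

(ii) Fix $\eps>0$. For an integer $T$, let $X$ be the number of sites $y\in[0,\sqrt T]$ with $N_T(y)\ge\eps T$, and put $\theta_T:=\bP\{X\ge1\}$. By Corollary \ref{window}, $\theta_T\to0$. Cell trees with different roots at the same time are disjoint. Apply Reimer's inequality to those lying in $[-L,L]\times\,]0,T]$, let $\eta\to0$, and then let $L\to\infty$. This gives $\bP\{X\ge k\}\le\theta_T^k$. Therefore $\bE[X]\to0$, that is, $\bP\{N_T(0)\ge\eps T\}=o(T^{-1/2})$. By \eqref{depth},
\[
\bP\{M(0)\ge\eps T\}\le\bP\{N_T(0)\ge\eps T\}+CT^{-1/2}.
\]
Taking $T=\lfloor m/\eps\rfloor$ gives $\limsup_m\sqrt m\,\bP\{M(0)\ge m\}\le C\sqrt\eps$, where $C$ does not depend on $\eps$.
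\end{proof}

\section{Areas of neighbouring basins}
\label{area}

This section concerns only the hops. Fix sites $x_1<\ldots<x_n$ and put
\[
\beta:=\frac{n(n+1)}4.
\]
Constants may depend on $n$ and $\xx$. For a vector $\zz$ write $\Delta(\zz):=\prod_{i<j}(z_j-z_i)$, and put $c_k:=\prod_{l=0}^{k-1}l!$. Let $\phi$ be the standard normal density. Define a finite measure on $\{w_0<\ldots<w_n\}\subset\bR^{n+1}$ by
\[
\mu(d\ww):=c_n^{-1}\Delta(\ww)\prod_{i=0}^n\phi(w_i)\,d\ww.
\]
For coalescing standard Brownian motions $Z_0\le\ldots\le Z_n$ started from $\ww$, let $\cA(\ww)$ be the random vector with entries $\int_0^\infty(Z_i-Z_{i-1})\,ds$, $1\le i\le n$. Inequalities between vectors are understood coordinatewise. For $\av\in\,]0,\infty[^n$ and $\delta>0$, set
\[
g_{n,\delta}(\av):=\delta^{-\beta}\int\bP\{\cA(\sqrt\delta\,\ww)>\av\}\,\mu(d\ww).
\]

\begin{Theo}\label{areas}
The limit $g_n(\av):=\lim_{\delta\downarrow0}g_{n,\delta}(\av)$ exists and is finite and strictly positive. The function $g_n$ is homogeneous of degree $-n(n+1)/6$, and as $m\to\infty$,
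\[
\bP\{A_{x_i}>a_im,\ 1\le i\le n\}\sim\Delta(\xx)\,g_n(\av)\,m^{-n(n+1)/6}.
\]
\end{Theo}

Write $\pi_s$ for the distribution at time $s$ of a simple random walk of rate $1$ started at $0$. The first lemma is classical. We include a proof because we need its uniformity and an identity that comes with it.

\begin{Lem}\label{km}
Let $\mathbf{Z}$ consist of $k$ independent simple random walks started from $y_1<\ldots<y_k$, and let $\kappa$ be the first time two of them meet. Then
\[
\bP\{\kappa>s\}\le C_k\Delta(\yy)s^{-k(k-1)/4},\qquad s\ge1.
\]
As $s\to\infty$, the measures $s^{k(k-1)/4}\,\bP\{\kappa>s,\ \mathbf{Z}(s)/\sqrt s\in\cdot\}$ converge weakly to $c_k^{-1}\Delta(\yy)\Delta(\ww)\prod_i\phi(w_i)\,d\ww$ on $\{w_1<\ldots<w_k\}$.
\end{Lem}

\begin{proof}
For $f:\bZ\to\bR^k$ put $\nabla f(y):=f(y+1)-f(y)$. Subtracting from each column the one before it gives
\begin{equation}\label{step}
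\det[f(y_1),\ldots,f(y_k)]=\sum_{y_i\le\xi_i<y_{i+1}}\det[f(y_1),\nabla f(\xi_1),\ldots,\nabla f(\xi_{k-1})].
\end{equation}
Repeat this on the last $k-1$ columns, and so on. The determinant becomes a sum of terms
\[
\det[f(\xi_0),\nabla f(\xi_1),\ldots,\nabla^{k-1}f(\xi_{k-1})],\qquad y_1\le\xi_l\le y_k,
\]
over an index set that does not depend on $f$. For $f(y)=\bigl(\binom yj\bigr)_{0\le j<k}$ every term equals $1$, so there are $\Delta(\yy)/c_k$ terms.

By the Karlin--McGregor formula \cite{KM59}, $\bP\{\kappa>s,\mathbf{Z}(s)=\zz\}$ is the left side of \eqref{step} with $f(y)=(\pi_s(z_j-y))_j$, for increasing $\zz$. By the local limit theorem for differences, for fixed $y$ the function
\[
w\mapsto s^{(l+1)/2}\,\nabla_y^l\pi_s(\lfloor\sqrt s\,w\rfloor-y)
\]
converges in $L^1(\bR)$ to $(-1)^l\phi^{(l)}$. Its $L^1$ norm does not depend on $y$ and is bounded for $s\ge1$. (Fourier inversion gives pointwise convergence, and two integrations by parts give domination by $C/(1+w^2)$.) Now $(-1)^l\phi^{(l)}$ is $\phi$ times a monic polynomial of degree $l$, so that $\det[(-1)^l\phi^{(l)}(w_j)]=\Delta(\ww)\prod_j\phi(w_j)$. Both assertions follow.
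\end{proof}

Write $U_i:=Y^{x_i-1/2}$ and $V_i:=Y^{x_i+1/2}$ for the ends of the box $B_{x_i}$, and put
\[
\WW=(W_0,\ldots,W_n):=(U_1,V_1,V_2,\ldots,V_n).
\]
Let $\zeta$ be the first time one of the $n$ boxes is empty. Say that the boxes are {\em packed} at time $s$ if $V_i(s)=U_{i+1}(s)$ for all $i<n$. Packed boxes remain packed.

If $\zeta>s$, the $n+1$ walks in $\WW$ have not met by time $s$. If in addition $V_i(s)<U_{i+1}(s)$, the same is true of these walks together with $U_{i+1}$. By Lemma \ref{km}, for $s\ge1$,
\begin{equation}\label{bounds}
\bP\{\zeta>s\}\le Cs^{-\beta},\qquad
\bP\{\zeta>s,\text{ not packed at }s\}\le Cs^{-\beta-(n+1)/2}.
\end{equation}

\begin{Prop}\label{entrance}
As $s\to\infty$, the measures
\[
s^\beta\,\bP\{\zeta>s,\text{ packed at }s,\ \WW(s)/\sqrt s\in\cdot\}
\]
converge weakly to $\Delta(\xx)\mu$.
\end{Prop}

\begin{proof}
Put one ball in each box in all possible ways, and set
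\[
H(r):=\sum_{z_1\in B_{x_1}(r)}\cdots\sum_{z_n\in B_{x_n}(r)}\Delta(\zz).
\]
This is non-negative, and it vanishes if $\zeta\le r$. By Proposition \ref{dual}, $z_i\in B_{x_i}(r)$ for all $i$ exactly when the path from $(z_i,-r)$ arrives at $(x_i,0)$ for all $i$. That requires $\zz$ to be increasing and the paths not to meet. The Karlin--McGregor formula and the antisymmetry of $\Delta$ give
\[
\bE[H(r)]=\sum_{z_1<\ldots<z_n}\Delta(\zz)\det[\pi_r(x_j-z_i)]
=\sum_{\zz\in\bZ^n}\Delta(\zz)\prod_i\pi_r(x_i-z_i)=\Delta(\xx).
\]
The last equality holds because $\Delta(\zz)=\det[z_i^{j-1}]$, and averaging $z^{j-1}$ against $\pi_r(x-z)$ yields a monic polynomial of degree $j-1$ in $x$.

Applying \eqref{step} to binomial coefficients shows that the sum of $\Delta(\zz)$ over the integers $z_i\in\,]W_{i-1},W_i[$ is $\Delta(\WW)/n!$. Hence $H\le\Delta(\WW)/n!$, with equality when the boxes are packed. Put
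\[
e(r):=\bE[\Delta(\WW(r));\ \zeta>r,\text{ not packed at }r].
\]
As $\Delta(\WW)$ has degree $2\beta$, every $L^\nu$ norm of $\Delta(\WW(r))$ is $O(r^\beta)$. H\"older's inequality with $\nu$ large and \eqref{bounds} give $e(r)\to0$. Consequently $\bE[H(r);\text{ packed at }r]\to\Delta(\xx)$.

Now fix $r$, and split the measure in the statement according to whether the boxes are packed at time $r$. Apply the Markov property at $r$ and Lemma \ref{km} with $k=n+1$. By dominated convergence, and since $c_{n+1}=n!\,c_n$, the packed part converges as $s\to\infty$ to $\bE[H(r);\text{ packed at }r]\,\mu$. The other part has total mass at most $Ce(r)$ for all large $s$. Let $r\to\infty$.
\end{proof}

We also have to rule out the possibility that a box acquires a large area in a short time. Let $D(s)$ be the largest distance that any of the walks $U_i,V_i$ has been from its starting point up to time $s$.

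\begin{Lem}\label{early}
There is a constant $C$ such that, for $0<\delta<1$ and $t\ge1/\delta$,
\[
\bP\{D(\delta t\wedge\zeta)\ge\sqrt t\}\le C\delta\,t^{-\beta}.
\]
\end{Lem}

\begin{proof}
Put $s_j:=2^{-j}\delta t$ and $\rho_j:=(3/4)^j\sqrt t$, and let $j_*$ be the last index with $s_j\ge1$. On the event in question, either $D(s_{j_*})\ge\rho_{j_*}$, or there is $j<j_*$ with
\[
D(s_j\wedge\zeta)\ge\rho_j\quad\text{and}\quad D(s_{j+1}\wedge\zeta)<\rho_{j+1}.
\]
In the second case $\zeta>s_{j+1}$, and one of the walks moves by at least $\rho_j/4$ during $[s_{j+1},s_j]$. By Doob's inequality, for any integer $\nu\ge1$, a walk moves by $\rho$ within a time $s\ge1$ with probability at most $C_\nu(s/\rho^2)^\nu$. Also $s_j/\rho_j^2=\delta(8/9)^j$ and $s_{j_*}<2$. The Markov property and \eqref{bounds} therefore bound the probability by
\[
C\sum_{j\le j_*}s_j^{-\beta}\delta^\nu(8/9)^{j\nu}
\le C\delta^{\nu-\beta}t^{-\beta}\sum_{j\ge0}\bigl(2^\beta(8/9)^\nu\bigr)^j.
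\]
Choose $\nu\ge\beta+1$ so large that the series converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{areas}]
Let $\underline g(\av)$ and $\overline g(\av)$ be the lower and upper limits, as $t\to\infty$, of
\[
\Delta(\xx)^{-1}\,t^\beta\,\bP\{A_{x_i}>a_it^{3/2},\ 1\le i\le n\}.
\]
Both functions are non-increasing. Rescaling $t$ shows that both are homogeneous of degree $-2\beta/3=-n(n+1)/6$.

Suppose that $n+1$ coalescing random walks start from points which, divided by $\sqrt t$, converge to an increasing vector $\ww$. Then the $n$ areas between them, divided by $t^{3/2}$, converge in distribution to $\cA(\ww)$. Indeed, the invariance principle applies to the areas accumulated up to time $Rt$, and the probability that the walks have not all met by then is $O(R^{-1/2})$.

Take $0<\delta<1$ with $4\delta<\min_ia_i$. Keeping only the area accumulated after time $\delta t$, and using the Markov property and Proposition \ref{entrance} at that time, we obtain
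\begin{equation}\label{lower}
\underline g(\av)\ge g_{n,\delta}(\av)>0.
\end{equation}
For a bound in the other direction, suppose that $D(\delta t\wedge\zeta)<\sqrt t$ and $t\ge1$. Then each box accumulates area at most $3\delta t^{3/2}$ up to time $\delta t\wedge\zeta$. If $A_{x_i}>a_it^{3/2}$ for all $i$, it follows that $\zeta>\delta t$ and that the $i^{\mathrm{th}}$ box accumulates area at least $(a_i-3\delta)t^{3/2}$ after time $\delta t$. By \eqref{bounds}, the probability that $\zeta>\delta t$ and the boxes are not packed at that time is $o(t^{-\beta})$. Lemma \ref{early} and Proposition \ref{entrance} thus give
\begin{equation}\label{upper}
\overline g(\av)\le g_{n,\delta}(\av-4\delta\mathbf 1)+C\delta<\infty.
\end{equation}
Combining \eqref{lower} and \eqref{upper} with monotonicity and homogeneity,
\[
\overline g(\av)\le\underline g(\av-4\delta\mathbf 1)+C\delta
\le\Bigl(1-\frac{4\delta}{\min_ia_i}\Bigr)^{-2\beta/3}\underline g(\av)+C\delta.
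\]
Letting $\delta\downarrow0$ shows that $\overline g=\underline g=:g$. The same two bounds give
\[
g(\av+4\delta\mathbf 1)-C\delta\le g_{n,\delta}(\av)\le g(\av).
\]
The left side tends to $g(\av)$, again by monotonicity and homogeneity. So $g=g_n$, and it remains to put $m=t^{3/2}$.
\end{proof}

\section{The growing phase}
\label{grow}

We now pass from areas to masses. The events in Theorem \ref{areas} can have probability as small as any given power of $m$, so an ordinary law of large numbers would not suffice. Call a function of $r$ {\em negligible} if it is $O(r^{-\nu})$ for every $\nu$.

\begin{Prop}\label{lln}
For all $p,q$ and every $\eps>0$, the probability
\[
\bP\{|M(0)-JA_0|>\eps(A_0\vee m)\}
\]
is a negligible function of $m$.
\end{Prop}

\begin{proof}
It is enough to show that
\begin{equation}\label{dyadic}
\bP\{A_0\le2r,\ |M(0)-JA_0|>\eps r\}
\end{equation}
is negligible in $r$, for we can then sum over $r=2^jm$, $j\ge0$.

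Tile space--time by rectangles made of $\ell:=\lceil r^{1/20}\rceil$ consecutive sites and a time interval of length $\ell$, with time $0$ on a boundary between tiles. The {\em input} of a tile is the number of deposits in it minus the number of evaporation marks in it that are effective for the stationary system. The expected input is $J\ell^2$. Call a tile {\em regular} if its input is within $\eps\ell^2/4$ of $J\ell^2$ and it has at most $2(p+q)\ell^2$ deposits and evaporation marks in all.

We claim that a tile fails to be regular with probability at most $Ce^{-c\ell^2}$. Say that an evaporation mark at $(y,s)$ is {\em resolved} if the basin of $(y,s)$ lies in $[y-L,y+L]\times[s-L,s]$. Whether a mark is resolved, and whether a resolved mark is effective, are decided by the marks within distance $L+1$ of it. Since basins are bounded, we may fix $L$ so that the unresolved marks have intensity less than $\eps/20$. Count the deposits, the resolved effective marks and the unresolved marks at each site in each unit time interval. Each of these counts forms a stationary field with a finite range of dependence, and is dominated by a Poisson variable. Split each field into finitely many i.i.d.\ families and apply Cram\'er's bound. Each of the three totals over the tile is then within $\eps\ell^2/20$ of its mean, except with probability $Ce^{-c\ell^2}$. Together with the Poisson bound for the total number of marks, this proves the claim. So, outside an event of negligible probability, all tiles that meet $[-r,r]\times[-r,0]$ are regular.

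Next we bound the boundary of $R_0$. Until it is absorbed, the width $\#B_0$ has the increments of a simple random walk $Z$ of rate $2$. For large $r$ we have $\int_0^{r^{2/3}}(Z_s-Z_0)\,ds>2r$ with probability at least some $c>0$. So in each time interval of length $r^{2/3}$, whatever the past, there is probability at least $c$ that the box becomes empty or gains area greater than $2r$. Therefore
\[
\bP\{A_0\le2r,\ B_0(r^{3/4})\ne\emptyset\}\le(1-c)^{\lfloor r^{1/12}\rfloor},
\]
which is negligible. So is the probability that the two ends of the box make more than $4r^{3/4}$ jumps by time $r^{3/4}$.

Suppose that $A_0\le2r$ and that none of these exceptional events occurs. For large $r$ the basin lies in $[-r,r]\times[-r,0]$, and its boundary has length $O(r^{3/4})$. Hence only $O(r^{3/4})$ tiles meet $R_0$ without being contained in it. They contribute $O(r^{3/4}\ell^2)=o(r)$ both to the right side of \eqref{balance} and to $A_0$. The tiles contained in $R_0$ contribute $J$ times their total area to \eqref{balance}, up to an error of at most $\eps A_0/4\le\eps r/2$. Thus $|M(0)-JA_0|\le\eps r$ for large $r$, and \eqref{dyadic} is negligible.
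\end{proof}

\begin{Theo}\label{super}
Let $p\ge0$ and $q>q_c(p)$. For all $n\ge1$, all sites $x_1<\ldots<x_n$ and all $\av\in\,]0,\infty[^n$,
\[
\lim_{m\to\infty}m^{n(n+1)/6}\,\bP\{M(x_i)\ge a_im,\ 1\le i\le n\}
=J^{n(n+1)/6}\,\Delta(\xx)\,g_n(\av),
\]
where $g_n$ is the function in Theorem \ref{areas}.
\end{Theo}

\begin{proof}
Here $J>0$. Fix $\lambda>1$. If $\eps$ is small enough, then on the event $|M(x_i)-JA_{x_i}|\le\eps(A_{x_i}\vee m)$ we have
\[
A_{x_i}>\frac{\lambda a_im}{J}\ \Longrightarrow\ M(x_i)\ge a_im\ \Longrightarrow\ A_{x_i}>\frac{a_im}{\lambda J}.
\]
By Proposition \ref{lln}, this event fails for some $i$ only with negligible probability. By Theorem \ref{areas}, the lower and upper limits of the expression in the statement lie between $(J/\lambda)^{n(n+1)/6}\Delta(\xx)g_n(\av)$ and $(J\lambda)^{n(n+1)/6}\Delta(\xx)g_n(\av)$. Let $\lambda\downarrow1$.
\end{proof}

\begin{Rem}
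The probability that $n$ given sites all carry mass at least $m$ is smaller than the product of the one-site probabilities by a factor of order $m^{-n(n-1)/6}$. This is the anomalous term in \eqref{gamma}. It arises because $n$ neighbouring basins can all be large only if $n+1$ dual walks stay apart.
\end{Rem}

For a single site the constant can be evaluated by means of the Airy function $\mathrm{Ai}$.

\begin{Prop}
If $q>q_c$, then
\[
\bP\{M(0)\ge m\}\sim\frac{(3J)^{1/3}}{\Gamma(\frac13)}\,m^{-1/3},\qquad m\to\infty.
\]
\end{Prop}

\begin{proof}
Let $\cA_d$ be the area between two coalescing standard Brownian motions started a distance $d$ apart. It has the law of $d^3\cA_1$. As in \cite[Section 4]{EZ04},
\[
\bE[e^{-\lambda\cA_1}]=\frac{\mathrm{Ai}(\lambda^{1/3})}{\mathrm{Ai}(0)}
=1-(3\lambda)^{1/3}\frac{\Gamma(\frac23)}{\Gamma(\frac13)}+o(\lambda^{1/3}),\qquad\lambda\downarrow0.
\]
Karamata's Tauberian theorem gives $\bP\{\cA_1>a\}\sim3^{1/3}a^{-1/3}/\Gamma(\frac13)$ as $a\to\infty$. In particular, $a^{1/3}\bP\{\cA_1>a\}$ is bounded. By dominated convergence,
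\[
\begin{split}
g_1(1)&=\lim_{\delta\downarrow0}\delta^{-1/2}\int\bP\bigl\{\cA_1>\delta^{-3/2}(w_1-w_0)^{-3}\bigr\}\,\mu(d\ww)\\
&=\frac{3^{1/3}}{\Gamma(\frac13)}\int_{w_0<w_1}(w_1-w_0)^2\phi(w_0)\phi(w_1)\,d\ww
=\frac{3^{1/3}}{\Gamma(\frac13)}.
\end{split}
\]
Now apply Theorem \ref{super} with $n=1$.
\end{proof}

\end{document}
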